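\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\W}{\mathcal{W}_\Gamma}
\newcommand{\bP}{\overline{\Phi}}

\title{Rank preservation and sharp bounds on treatment effects with unobserved confounding factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sensitivity analyses for unobserved confounding usually take the treatment effect to be constant or leave individual effects unrestricted. We determine what can be concluded between these extremes. Our main result is a rearrangement theorem. Every causal model with a binary treatment has an observationally equivalent, rank preserving model with the same confounder, the same assignment mechanism, the same conditional average treatment effect, and individual effects that are no more dispersed. Rank preservation is therefore without loss of generality for average effects, under any model of selection and any convex bound on effect heterogeneity. In Rosenbaum's model, the sharp bounds reduce to a slope-constrained matching of two quantile functions, which we solve explicitly in leading cases. We estimate the quantities defining these bounds at the root-$n$ rate from nuisance estimates with error $o_P(n^{-1/4})$. Without covariates, we give a finite-sample test with optimal design sensitivity against every alternative. For Gaussian outcomes, the logarithm of this design sensitivity grows only as $\sqrt{\log(1/\sigma)}$ when the standard deviation $\sigma$ of the effects tends to zero.
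\end{abstract}

\section{Introduction}

Let $Z\in\{0,1\}$ indicate treatment, let $Y(0),Y(1)\in\R$ be potential outcomes, and let $X$ be a vector of covariates. The data are $n$ independent copies of $(X,Z,Y)$, where $Y=Y(Z)$. Write $\Delta=Y(1)-Y(0)$ for the individual effect. The targets are the conditional average treatment effect (CATE) and the average treatment effect (ATE),
\[
\tau(x)=\E[\Delta\mid X=x],\qquad \tau=\E[\Delta].
\]
Treatment may depend on an unobserved factor $U$ for which
\begin{equation}\label{eq:indep}
\{Y(0),Y(1)\}\perp\!\!\!\perp Z\mid X,U .
\end{equation}
This holds trivially for $U=(Y(0),Y(1))$, so a sensitivity analysis must limit the influence of $U$. The classical limit is due to Rosenbaum~\cite{Ros02}.

\begin{definition}
A distribution satisfies the \emph{$\Gamma$-selection condition}, for $1\le\Gamma<\infty$, if \eqref{eq:indep} holds and there is a real function $\kappa$ such that, almost surely,
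\begin{equation}\label{eq:gamma}
\kappa(X)\le\log\frac{P(Z=1\mid X,U)}{P(Z=0\mid X,U)}\le\kappa(X)+\log\Gamma .
\end{equation}
\end{definition}

Two traditions use this condition. Matched analyses typically assume that $\Delta$ is constant~\cite{Ros02}. The semiparametric analysis of Yadlowsky, Namkoong, Basu, Duchi and Tian~\cite{YNBDT} assumes nothing about $\Delta$. The choice can matter more than the value of $\Gamma$. When the treated and control outcomes are Gaussian with a common variance and different means, no finite $\Gamma$ explains the difference if the effect is constant (cf.~\cite{HP}). If effects may vary, $\Gamma\approx3.5$ explains a difference of half a standard deviation.

An investigator will rarely believe either extreme. More credible statements are that effects have standard deviation at most $\sigma$, or that the treatment harms nobody. These concern the joint law of the potential outcomes, whereas the method of~\cite{YNBDT} bounds each potential outcome separately. Its authors leave the joint problem open. We solve it for every restriction that limits the dispersion of the effects.

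\subsection{Bounding treatment effects}

A distribution is \emph{rank preserving} if, given $X$, both potential outcomes are nondecreasing functions of one random variable. In a randomized experiment the two marginal laws are known, and pairing equal ranks makes $\Delta$ least dispersed. Under confounding this argument fails. The marginals are unknown, and re-pairing the outcomes changes which of them are observed, since units of equal rank in the two marginals may have different treatment probabilities.

Our first main result (Theorem~\ref{thm:main}) shows that the conclusion survives. One can always pass to a rank preserving distribution without changing the law of $(X,U,Z)$, the law of the data, or the CATE, and without increasing any convex measure of heterogeneity. The theorem does not use \eqref{eq:gamma}, so it applies to every sensitivity model stated in terms of $(X,U,Z)$.

Under \eqref{eq:gamma}, a rank preserving distribution is described at each $x$ by one increasing map from control ranks to treated ranks, whose slopes differ by at most a factor $\Gamma$. This yields the exact identified sets for the CATE (Theorem~\ref{thm:cate}) and the ATE (Theorem~\ref{thm:ate}).

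Our second main result (Theorem~\ref{thm:clt}) gives a root-$n$, asymptotically normal estimator of the sharp lower bound on $\E[c(\Delta)]$, for any smooth convex $c$. It needs no regularity of the worst-case map. These estimates give confidence sets for the ATE under a variance bound.

Finally, we find the optimal design sensitivity at each level of heterogeneity (Theorem~\ref{thm:test}). The Gaussian case shows how fragile the advantage of constant effects is. For $\Gamma$ near one, the entire worst-case bias is reached by effects whose standard deviation is about $30\%$ of that bias.

\subsection{Related Work}

The extremal role of equal ranks for fixed marginals is classical~\cite{CSS,Tchen}, as is the method of proving it by removing crossed pairs. It underlies bounds on effect heterogeneity in experiments~\cite{HSC,AGL}. Our exchange step differs in that it changes both marginals and preserves their observed parts.

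For Tan's marginal sensitivity model~\cite{Tan}, Dorn and Guo~\cite{DG} show that the worst cases for the two arms can be attained together. Masten, Poirier and Ren~\cite{MPR} allow general bounds on the treatment probability and also treat distributional parameters. The extremal construction for a fixed band of probabilities and unrestricted effects, which appears below as the map $h_s$, is due to this line of work. These papers do not restrict heterogeneity. Fogarty~\cite{Fog20,Fog23} develops matched analyses that remain valid for unrestricted effects.

Bounds on heterogeneity have been used under unconfoundedness~\cite{KS}, for generalizing experiments~\cite{Huang}, and with binary outcomes in the test-negative design~\cite{Kundu}. With an instrument, assumptions on ranks can tighten bounds~\cite{Marx}, in contrast to Corollary~\ref{cor:wlog}.

Our estimator averages learned dual variables, an idea we take from Ji, Lei and Spector~\cite{JLS}, and uses cross-fitting~\cite{DML}. Slope-constrained alignment is known in signal processing as dynamic time warping~\cite{SC}.

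\paragraph*{Notation}
All variables take values in standard Borel spaces. For integrable $V,V'$, we write $V'\cx V$ if $\E c(V')\le\E c(V)$ for all convex $c$. Equivalently, the means agree and $\E(V'-t)_+\le\E(V-t)_+$ for all $t$. A distribution is \emph{compatible} if it reproduces the law of $(X,Z,Y)$. The standard Gaussian density, distribution function and upper tail are $\phi$, $\Phi$ and $\bP$.

\section{Bounds on Conditional Average Treatment Effect}

\subsection{Rearranging the potential outcomes}

\begin{thm}\label{thm:main}
Let $P$ satisfy \eqref{eq:indep} and $\E|\Delta|<\infty$. There is a distribution $P^*$ satisfying \eqref{eq:indep} such that
\begin{enumerate}
\item[(a)] $(X,U,Z)$ has the same law under $P^*$ and $P$;
\item[(b)] $(X,Z,Y)$ has the same law under $P^*$ and $P$;
\item[(c)] $P^*$ is rank preserving;
\item[(d)] given $X=x$, the effect $\Delta^*$ under $P^*$ satisfies $\Delta^*\cx\Delta$, for almost every $x$.
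\end{enumerate}
In particular, $P^*$ and $P$ have the same CATE and ATE.
\end{thm}

Call a restriction on the law of $(X,\Delta)$ a \emph{heterogeneity restriction} if it continues to hold when $\Delta$ is replaced by any $\Delta^*$ as in (d). Examples are constant effects, $\var(\Delta)\le\sigma^2$, $\var(\Delta\mid X)\le\sigma^2$, bounds on the range of $\Delta$, monotone response $\Delta\ge0$~\cite{Manski}, and any model for the function $\tau(\cdot)$. The theorem has the following immediate consequence.

\begin{cor}\label{cor:wlog}
Assume \eqref{eq:indep}, $\E|\Delta|<\infty$, any restriction on the law of $(X,U,Z)$, and any heterogeneity restriction. Adding the assumption of rank preservation leaves the identified sets for $\tau(\cdot)$ and $\tau$ unchanged.
\end{cor}

This covers the $\Gamma$-selection condition, the marginal sensitivity model, divergence bounds on selection, and logistic selection on a confounder of specified law.

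The proof rests on an exchange of two units, which we give here. Condition on $X$. A \emph{configuration} is a law $\pi$ for $(y_0,y_1,a)\in\R^2\times[0,1]$ with $y_1-y_0$ integrable, where $a$ stands for $P(Z=1\mid X,U)$. Its \emph{observed law} is that of $(Z,y_Z)$ when $Z$ is Bernoulli$(a)$ given the triple. Write $\pi'\preceq\pi$ if the two configurations have the same observed law and the same law of $a$, and if $y_1-y_0$ is smaller in convex order under $\pi'$. This relation is transitive. Two points \emph{cross} if $(y_0-y_0')(y_1-y_1')<0$. A configuration is rank preserving exactly when no two points of its support cross.

\begin{lemma}\label{lem:exchange}
Let $\pi$ put mass $\lambda$ at $(y_0,y_1,a)$ and $1-\lambda$ at $(y_0',y_1',a')$, where $y_0<y_0'$, $y_1>y_1'$ and $\lambda,a,a'\in(0,1)$. There is a configuration $\pi'\preceq\pi$ on $\{y_0,y_0'\}\times\{y_1,y_1'\}\times\{a,a'\}$ under which the effect has strictly smaller second moment.
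\end{lemma}

\begin{proof}
For $\theta\in[0,\lambda]$, let $a_\theta(r)$ equal $a'$ on $(\theta,\theta+1-\lambda]$ and $a$ on the rest of $[0,1]$. Put $A_\theta(r)=\int_0^r a_\theta$. With $R$ uniform on $[0,1]$, define
\[
V_1=\begin{cases}y_1'&\text{if }A_\theta(R)\le(1-\lambda)a',\\ y_1&\text{otherwise,}\end{cases}
\qquad
V_0=\begin{cases}y_0&\text{if }R-A_\theta(R)\le\lambda(1-a),\\ y_0'&\text{otherwise.}\end{cases}
\]
Let $\pi_\theta$ be the law of $(V_0,V_1,a_\theta(R))$. It is rank preserving, and its third coordinate has the same law as under $\pi$. Its treated mass at $y_1'$ is $(1-\lambda)a'$ and its control mass at $y_0$ is $\lambda(1-a)$. Hence it has the same observed law as $\pi$.

We choose $\theta$ to match the mean effect. Suppose $a\le a'$. At $\theta=0$, we have $V_1=y_1'$ exactly when $R\le1-\lambda$, so $V_1$ has its original law. Since $1-a_0\le1-a$, we have $V_0=y_0$ whenever $R\le\lambda$, so the mean of $V_0$ has not increased. The mean effect is thus at least its value under $\pi$. At $\theta=\lambda$, the variable $V_0$ has its original law. Since $a_\lambda\le a'$, we have $V_1=y_1'$ whenever $R\le1-\lambda$, so the mean effect is at most its value under $\pi$. If $a\ge a'$, both comparisons reverse. The mean effect is continuous in $\theta$, so some $\pi'=\pi_\theta$ matches it.

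Under $\pi'$ the effect lies in $[y_1'-y_0',\,y_1-y_0]$. Under $\pi$ it has the same mean and takes only the two endpoint values. This gives the convex order. The second moments could agree only if $\pi'$ charged both endpoints, which would require two crossing points in its support.
\end{proof}

Now let $\pi$ have finite support, with $0<a<1$. Consider the configurations $\pi'\preceq\pi$ on the product of the three marginal supports of $\pi$. They form a nonempty compact set, so one of them minimizes the second moment of the effect. If two of its atoms crossed, we could apply Lemma~\ref{lem:exchange} to those atoms, keep the others, and lower the second moment. The minimizer is therefore rank preserving. Appendix~\ref{app:main} completes the proof of Theorem~\ref{thm:main} by approximation.

\begin{remark}\label{rem:three}
The theorem fails with three treatments. Let $U$ be uniform on $\{1,2\}$. Give treatments $0$ and $1$ probability $0.4$ each when $U=1$, and $0.2$ each when $U=2$. Let $(Y(0),Y(1))$ be $(0,1)$ when $U=1$ and $(1,0)$ when $U=2$, so that $\tau=0$. In any compatible model with this law of $(U,Z)$, the probabilities $p_u=P(Y(1)=1\mid U=u)$ and $p_u'=P(Y(0)=0\mid U=u)$ satisfy $2p_1+p_2=2p_1'+p_2'=2$. Hence $\tau=(p_2+p_2')/4$, which vanishes only in the original, rank reversing model.
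\end{remark}

\subsection{Bounding the CATE}

We now impose \eqref{eq:gamma}. Fix $x$ and suppress it from the notation. Assume that $e=P(Z=1\mid X=x)\in(0,1)$ and that $Y$ is integrable given $X=x$. Let $F_z$ be the distribution function of $Y$ given $X=x$ and $Z=z$, and let $q_z$ be its left-continuous inverse.

Let $\W$ be the set of maps $h:[0,1]\to[0,1]$ with $h(0)=0$ and $h(1)=1$ whose difference quotients all lie in $[s,s\Gamma]$, for some $s\in[1/\Gamma,1]$. We call these maps \emph{warps}. A warp pairs the control of rank $w$ with the treated unit of rank $h(w)$. The effect at population rank $r\in(0,1)$ is then
\begin{equation}\label{eq:delta}
\delta_h(r)=q_1(h(w))-q_0(w),\qquad\text{where } (1-e)w+e\,h(w)=r .
\end{equation}
Throughout, $R$ is uniform on $[0,1]$.

\begin{thm}\label{thm:cate}
For every $h\in\W$, some compatible conditional law satisfying the $\Gamma$-selection condition has $\Delta=\delta_h(R)$. Conversely, every such conditional law has $\delta_h(R)\cx\Delta$ for some $h\in\W$.

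Consequently, if the law of $\Delta$ given $X=x$ is restricted to a class $\mathcal D$ that is closed downward in convex order, the identified set for $\tau(x)$ is
\[
\bigl\{\E\,\delta_h(R):\ h\in\W,\ \text{the law of }\delta_h(R)\text{ belongs to }\mathcal D\bigr\}.
\]
\end{thm}

The proofs for this subsection are in Appendix~\ref{app:cate}. The optimization over warps can often be done by hand. Let $\rho_t(w)=F_1((q_0(w)+t)-)$ for $0<w<1$, with $\rho_t(0)=0$ and $\rho_t(1)=1$. For continuous outcomes, this is the pairing that a constant effect $t$ would require. Define
\[
h_{s,t}(w)=\sup_{v\in[0,1]}\bigl\{\rho_t(v)+\min\{s(w-v),\,s\Gamma(w-v)\}\bigr\}.
\]
At $t=-\infty$ this becomes $h_s(w)=\max\{sw,\ 1-s\Gamma(1-w)\}$. We write $\delta_s$ for $\delta_{h_s}$.

\begin{prop}\label{prop:floor}
Assume the $\Gamma$-selection condition and $\Delta\ge t$, where $-\infty\le t<\infty$. The sharp lower bound on $\tau(x)$ is the infimum of $\E\,\delta_{h_{s,t}}(R)$ over those $s\in[1/\Gamma,1]$ for which $h_{s,t}(0)=0$ and $h_{s,t}(1)=1$. If there is no such $s$, the assumptions are incompatible with the data.
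\end{prop}

The case $t=0$ is monotone response, and $t=-\infty$ is the unrestricted problem. For a variance bound, the solution in location families truncates the worst-case effect from below.

\begin{prop}\label{prop:fill}
Suppose $F_0$ has a positive log-concave density on $\R$ and $F_1(y)=F_0(y-\tau_0)$. Under the $\Gamma$-selection condition and $\var(\Delta\mid X=x)\le\sigma^2$, the sharp lower bound on $\tau(x)$ is
\[
\inf\Bigl\{\E\max\{t,\delta_s(R)\}:\ \var\bigl(\max\{t,\delta_s(R)\}\bigr)\le\sigma^2,\ \ \tfrac1\Gamma\le s\le1,\ \ -\infty\le t\le\tau_0\Bigr\}.
\]
\end{prop}

Changing the sign of the outcome gives the corresponding statements for upper bounds.

\section{Bounds on the Average Treatment Effect}

A bound on the overall variance of $\Delta$ links the covariate strata, so it is not enough to average bounds on the CATE. The strata separate again once we pass to convex costs. Until Section~\ref{sec:design}, let $Y\in[0,1]$. Write $p_x$ for the law of $(Z,Y)$ given $X=x$. For continuous convex $c:[-1,1]\to\R$, define
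\[
m_c(p_x)=\min_{h\in\W}\E\,c(\delta_h(R)),\qquad M(c)=\E[m_c(p_X)] .
\]
Let $M_t$ be the value of $M(c)$ for $c(d)=(d-t)^2$.

\begin{thm}\label{thm:ate}
Under the $\Gamma$-selection condition, $M(c)$ is the smallest compatible value of $\E[c(\Delta)]$. If also $\var(\Delta)\le\sigma^2<\infty$, then
\begin{equation}\label{eq:set}
(\tau-t)^2+\sigma^2\ge M_t\qquad\text{for all }t\in\R .
\end{equation}
When the law of $X$ has no atoms, \eqref{eq:set} describes the identified set for $\tau$ exactly.
\end{thm}

Appendix~\ref{app:ate} has the proof. Each $t$ excludes an open interval of radius $(M_t-\sigma^2)_+^{1/2}$ around itself. For unrestricted effects, the sharp endpoints come from $c(d)=\pm d$. In either case the statistical task is to estimate $M(c)$.

\subsection{Estimation procedure}

Fix $\Gamma>1$ and a twice continuously differentiable convex $c$. For an \emph{offset} $\kappa\in\R$, let $a_-<a_+$ be the probabilities with log odds $\kappa$ and $\kappa+\log\Gamma$. Let $m(p,\kappa)$ be the minimum of $\int c(y_1-y_0)\,d\pi$ over configurations on $[0,1]^2\times\{a_-,a_+\}$ with observed law $p$, or $+\infty$ if there are none. Any probability in $[a_-,a_+]$ is a mixture of the endpoints, so $m_c(p)=\min_\kappa m(p,\kappa)$.

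A pair $f=(f_0,f_1)$ of continuous functions on $[0,1]$ is \emph{feasible} for $\kappa$ if
\begin{equation}\label{eq:slack}
S_f(y_0,y_1,a):=c(y_1-y_0)-(1-a)f_0(y_0)-af_1(y_1)\ge0
\end{equation}
for all $y_0,y_1$ and $a\in\{a_-,a_+\}$. Write $pf=\E_p[f_Z(Y)]$. Call $(p,\kappa)$ \emph{$\eta$-interior} if the numbers $0<a_-<p(Z=1)<a_+<1$ are at least $\eta$ apart. Below, $C$ denotes constants depending only on $\eta$, $\Gamma$ and $c$.

\begin{lemma}\label{lem:dual}
If $(p,\kappa)$ is $\eta$-interior, then $m(p,\kappa)$ is the maximum of $pf$ over feasible pairs. Some maximizer is \emph{regular}: each $f_z$ is bounded by $C$ and $C$-Lipschitz, and $f_z(y)-Cy^2$ is concave.
\end{lemma}

Split the sample into a fixed number of folds of nearly equal size. For each fold, use the remaining observations to compute
\begin{enumerate}
\item an estimate $\hat p_x$ of the conditional law $p_x$;
\item an estimate $\hat\kappa(x)$ of a minimizer of $m(p_x,\cdot)$;
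\item a regular maximizer $\hat f(\cdot\,;x)$ at $(\hat p_x,\hat\kappa(x))$ if this pair is $\eta/2$-interior, and $\hat f=0$ otherwise.
\end{enumerate}
We take all fits to be measurable. When $\hat p_x$ has finite support, the dual problem in step 3 reduces to a finite linear program. The estimator is
\[
\widehat M(c)=\frac1n\sum_{i=1}^n\hat f_{Z_i}(Y_i;X_i),
\]
where each term uses the fit that excludes its own fold. Let $\hat v$ be the sample variance of these terms.

\subsection{Asymptotic properties and inference}

\begin{assumption}\label{as:reg}
There are $\eta>0$ and a measurable $\kappa^*$ such that, for almost every $x$, (a) $p_x$ has a density at least $\eta$ on $\{0,1\}\times[0,1]$, and (b) $\kappa^*(x)$ minimizes $m(p_x,\cdot)$ and $(p_x,\kappa^*(x))$ is $\eta$-interior.
\end{assumption}

We measure errors by the Kolmogorov distance
\[
\|p-p'\|_K=\max_z\sup_y|p(Z=z,Y\le y)-p'(Z=z,Y\le y)| .
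\]

\begin{assumption}\label{as:rate}
For each fold, $\epsilon(x)=\|\hat p_x-p_x\|_K+|\hat\kappa(x)-\kappa^*(x)|$ has $L^2(P_X)$ norm $o_P(n^{-1/4})$.
\end{assumption}

\begin{thm}\label{thm:clt}
Under Assumptions~\ref{as:reg} and~\ref{as:rate}, the regular maximizer $f^*(\cdot\,;x)$ at $(p_x,\kappa^*(x))$ is unique, and
\[
\widehat M(c)=\frac1n\sum_{i=1}^nf^*_{Z_i}(Y_i;X_i)+o_P(n^{-1/2}).
\]
Hence $\sqrt n(\widehat M(c)-M(c))$ converges in law to $N(0,v)$ with $v=\var f_Z^*(Y;X)$, and $\hat v\to v$ in probability.
\end{thm}

See Appendix~\ref{app:clt}. Although the optimal warp may switch slopes many times, Lemma~\ref{lem:dual} forces the derivative of the score to have bounded variation. This is enough to make the bias quadratic in $\epsilon$. Lemma~\ref{lem:offset} gives conditions under which the plug-in offset inherits the rate of $\hat p$.

For a confidence set, fix $t_1,\dots,t_J$ at which the theorem applies with $v>0$. By \eqref{eq:set} and the union bound,
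\[
\Bigl\{\tau:\ (\tau-t_j)^2+\sigma^2\ge\widehat M_{t_j}-\Phi^{-1}(1-\alpha/J)\sqrt{\hat v_j/n}\ \text{ for all }j\Bigr\}
\]
covers the ATE with asymptotic probability at least $1-\alpha$, simultaneously for all $\sigma^2\ge\var(\Delta)$. Since $M_t$ is continuous in $t$, its population version decreases to \eqref{eq:set} along increasing grids with dense union.

\subsection{Design sensitivity and optimality}\label{sec:design}

As in~\cite{YNBDT}, we study power without covariates. Outcomes may now be unbounded. For $\sigma<\infty$, consider
\[
H_0(\Gamma,\sigma):\quad \tau\le0,\quad\var(\Delta)\le\sigma^2,\quad\text{and the $\Gamma$-selection condition holds.}
\]
Let $p_n$ be the empirical law of $(Z,Y)$. Reject when no null distribution has an observed law $p$ with $\|p-p_n\|_K\le\sqrt{\log(4/\alpha)/(2n)}$.

\begin{thm}\label{thm:test}
This test has level $\alpha$ for every $n$. Let $Q$ be any law of $(Z,Y)$ with $0<Q(Z=1)<1$. If $Q$ is compatible with $H_0(\Gamma,\sigma)$, no level $\alpha$ test has power above $\alpha$ at $Q$. Otherwise the power of this test at $Q$ tends to one.
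\end{thm}

The proof is in Appendix~\ref{app:design}. The design sensitivity of a test~\cite{Ros04} is the value of $\Gamma$ below which its power tends to one. The largest possible design sensitivity is thus
\[
\Gamma_{\rm design}(\sigma)=\inf\{\Gamma:\ Q\text{ is compatible with }H_0(\Gamma,\sigma)\},
\]
and one test attains it for every $Q$. For integrable outcomes, Theorem~\ref{thm:cate} identifies it as the infimum of those $\Gamma$ for which some $h\in\W$ has $\E\,\delta_h(R)\le0$ and $\var\delta_h(R)\le\sigma^2$.

\section{The Gaussian example}

Let $Q(Z=1)=e\in(0,1)$, and let $Y$ given $Z=z$ be $N(z\tau_0,1)$ with $\tau_0>0$. Put
\[
B(u)=\frac{(\Gamma-1)\,\phi(\Phi^{-1}(u))}{1+(\Gamma-1)u},\qquad 0<u<1 .
\]
Let $\varrho$ be the coefficient of variation of $\bP(|N|)/\phi(N)$ for standard Gaussian $N$. Numerical integration gives $\varrho\approx0.30$.

\begin{prop}\label{prop:gauss}
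\begin{enumerate}
\item[(a)] As $\sigma\downarrow0$, \ $\log\Gamma_{\rm design}(\sigma)=(4\tau_0+o(1))\sqrt{\log(1/\sigma)}$.
\item[(b)] For unrestricted effects, the sharp lower bound on $\tau$ is $\tau_0-b(\Gamma)$, where
\[
b(\Gamma)=\max\Bigl\{(1-e)B(u)+eB(u'):\ \frac{uu'}{(1-u)(1-u')}=\frac1\Gamma\Bigr\}.
\]
As $\Gamma\downarrow1$, it is attained by effects with standard deviation $(\varrho+o(1))\,b(\Gamma)$.
\item[(c)] For all $\Gamma>1$ close enough to one and every $e$, we have $b(\Gamma)<\max_uB(u)$.
\end{enumerate}
\end{prop}

By (b), a variance bound does nothing against a small hidden bias until $\sigma$ falls below about $0.3$ times the bias. By (a), the design sensitivity then grows more slowly than any power of $1/\sigma$.

\begin{remark}
The lower bound of~\cite{YNBDT} equals $\tau_0-\max_uB(u)$ here. Section 3.4 of the arXiv version of that paper asserts that the resulting design sensitivity is optimal for Gaussian alternatives. Part (c) shows that this fails for small $\tau_0$: at the $\Gamma$ where their bound reaches zero, every compatible distribution still has $\tau>0$. The validity of their bound is unaffected.
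\end{remark}

\section{Discussion}

Rank preservation is often regarded as too strong to assume. For average effects under unobserved confounding, it can be assumed at no cost: it excludes no value of the CATE, and the data cannot refute it. What gives a constant-effect analysis its extra power is the assumed smallness of the variation in effects. The data do not reveal how small this variation is, which suggests reporting conclusions over a range of $(\Gamma,\sigma)$.

The results have limits. The rearrangement can change the marginal laws of the potential outcomes, so it does not apply to quantile treatment effects. By Remark~\ref{rem:three}, it does not extend to three treatments. Theorem~\ref{thm:clt} requires bounded continuous outcomes, and it treats one cost at a time. We have not derived a limit law for the endpoints of \eqref{eq:set} when $t$ ranges over a continuum, nor examined finite-sample performance by simulation.

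\appendix

\section{Proofs for bounds on the CATE}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first show that every configuration $\pi$ has a rank preserving $\pi^*\preceq\pi$. Let $(V_0,V_0+D,A)$ have law $\pi$. Choose simple random variables $(V_0^k,D^k,A^k)$ converging almost surely to $(V_0,D,A)$, with $|D^k|\le|D|$ and $0<A^k<1$. Let $\pi_k$ be the corresponding configurations. The argument after Lemma~\ref{lem:exchange} gives rank preserving $\pi_k^*\preceq\pi_k$.

The effects under $\pi_k^*$ are uniformly integrable, because convex order gives
\[
\int(|y_1-y_0|-L)_+\,d\pi_k^*\le\E(|D|-L)_+\qquad\text{for all }L\ge0 .
\]
The observed laws of $\pi_k^*$ converge weakly to that of $\pi$, so the observed outcomes are tight. Since $|y_z|\le|y_Z|+|y_1-y_0|$, the sequence $\pi_k^*$ is tight. Let $\pi^*$ be a weak limit point.

Testing against bounded continuous functions shows that $\pi^*$ has the observed law and the law of $a$ of $\pi$. By uniform integrability, the equality of mean effects and the inequalities for $\int(y_1-y_0-t)_+$ pass to the limit. Thus $\pi^*\preceq\pi$. The crossing pairs form an open set of measure zero under each $\pi_k^*\otimes\pi_k^*$, and hence under $\pi^*\otimes\pi^*$. So no two points of the support of $\pi^*$ cross.

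Now restore the covariates. Let $a(X,U)=P(Z=1\mid X,U)$, and let $\pi_x$ be the law of $(Y(0),Y(1),a(X,U))$ given $X=x$. By \eqref{eq:indep}, its observed law is the law of $(Z,Y)$ given $X=x$. The relation ``$\pi^*\preceq\pi_x$ and $\pi^*$ is rank preserving'' is Borel in $(x,\pi^*)$, as it is defined by countably many comparisons of integrals. A Borel relation admits a universally measurable selection on its projection~\cite[Theorem 18.1]{Kechris}. After a change on a null set, we obtain a Borel selection $x\mapsto\pi_x^*$.

Draw $(X,U,Z)$ from $P$. Then draw the potential outcomes from the conditional law of $(y_0,y_1)$ under $\pi_X^*$ given $a=a(X,U)$. This satisfies \eqref{eq:indep} and (a). Since $\pi_x^*$ and $\pi_x$ have the same law of $a$, the resulting configuration at $x$ is $\pi_x^*$. This gives (b), (c) and (d). \qed

\subsection{Proofs of Theorem~\ref{thm:cate} and Propositions~\ref{prop:floor} and~\ref{prop:fill}}\label{app:cate}

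\begin{proof}[Proof of Theorem~\ref{thm:cate}]
Given $h\in\W$, let $W$ solve $(1-e)W+eh(W)=R$, so that $W$ has density $1-e+eh'$. Set
\[
U=W,\quad Y(0)=q_0(W),\quad Y(1)=q_1(h(W)),\quad P(Z=1\mid W)=\frac{eh'(W)}{1-e+eh'(W)} .
\]
The odds are proportional to $h'(W)$, so \eqref{eq:gamma} holds. Also $P(Z=1)=e$, the variable $W$ is uniform given $Z=0$, and $h(W)$ is uniform given $Z=1$. This law is therefore compatible.

Conversely, take a compatible law satisfying \eqref{eq:gamma}. Its treatment probabilities are bounded away from $0$ and $1$, so $\Delta$ is integrable. By Theorem~\ref{thm:main}, we may assume that it is rank preserving. Write both outcomes as nondecreasing functions of a uniform $R$, generated from the outcomes and independent randomization. Then $a(r)=P(Z=1\mid R=r)$ is an average of values of $P(Z=1\mid U)$, so its odds vary by at most a factor $\Gamma$. The maps
\[
w(r)=\frac1{1-e}\int_0^r(1-a),\qquad u(r)=\frac1e\int_0^ra
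\]
are increasing bi-Lipschitz bijections of $[0,1]$, and $h=u\circ w^{-1}$ belongs to $\W$. Given $Z=0$, the variable $w(R)$ is uniform, and $Y(0)$ is a nondecreasing function of it with law $F_0$. Hence $Y(0)=q_0(w(R))$ almost surely given $Z=0$, and so almost surely, because $a<1$. Likewise $Y(1)=q_1(u(R))$. As $(1-e)w(r)+eu(r)=r$, we have $\Delta=\delta_h(R)$.
\end{proof}

Both propositions use a monotonicity property. At fixed $r$ in \eqref{eq:delta}, raising $h$ lowers $w$ and raises $h(w)$. Thus, for increasing continuous bijections $h,\tilde h$ of $[0,1]$,
\begin{equation}\label{eq:mono}
h\le\tilde h\ \Longrightarrow\ \delta_h\le\delta_{\tilde h},\qquad\qquad\delta_{\max\{h,\tilde h\}}=\max\{\delta_h,\delta_{\tilde h}\} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:floor}]
A warp has $\delta_h\ge t$ almost everywhere if and only if $h\ge\rho_t$. Indeed, $q_1(h(w))\ge q_0(w)+t$ implies $h(w)\ge\rho_t(w)$, and left continuity extends this from almost every $w\in(0,1)$ to all of them. Conversely, suppose $h\ge\rho_t$. For $0<v<w<1$ we have $h(w)>\rho_t(v)$, so $q_1(h(w))\ge q_0(v)+t$. Now let $v\uparrow w$.

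By construction, $h_{s,t}$ is the least function above $\rho_t$ with slopes in $[s,s\Gamma]$. A warp with such slopes lies above $\rho_t$ only if $h_{s,t}$ is itself a warp. In that case $h_{s,t}$ gives the smallest mean effect, by \eqref{eq:mono}. Theorem~\ref{thm:cate} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Let $-\infty<t\le\tau_0$, and let $g$ be the density of $F_0$. At $w=F_0(y)$, the curve $\rho_t$ has slope $g(y-\tau_0+t)/g(y)$, which is nondecreasing by log-concavity. So $h=\max\{h_s,\rho_t\}$ is convex. It lies above $h_s$ and has the same endpoints. Its initial slope is therefore at least $s$ and its final slope at most $s\Gamma$, so $h\in\W$. By \eqref{eq:mono}, $\delta_h=\max\{t,\delta_s\}$. For $t=-\infty$, take $h=h_s$. Every value in the stated set is thus attained.

The constant effect $\tau_0$ is compatible, so it remains to consider a warp $h$ with $\mu=\E\,\delta_h(R)\le\tau_0$. If its slopes lie in $[s,s\Gamma]$, then $h\ge h_s$ and $\delta_h\ge\delta_s$. Choose $t\le\mu$ so that $D=\max\{t,\delta_s(R)\}$ has mean $\mu$. For $k\ge t$, we have $(D-k)_+\le(\delta_h(R)-k)_+$. For $k<t$, we have $\E(D-k)_+=\mu-k\le\E(\delta_h(R)-k)_+$. Hence $D\cx\delta_h(R)$, and $D$ satisfies the variance bound whenever $\delta_h(R)$ does.
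\end{proof}

\section{Proofs for bounds on the ATE}

\subsection{Proof of Theorem~\ref{thm:ate}}\label{app:ate}

The set $\W$ is compact in the uniform norm. Quantile functions have countably many discontinuities, so bounded convergence shows that $\E\,c(\delta_h(R))$ is continuous in $h$. It is also measurable in $x$. Minimizers therefore exist and can be chosen measurably, and Theorem~\ref{thm:cate} gives the first claim. Inequality \eqref{eq:set} follows from $\E(\Delta-t)^2=(\tau-t)^2+\var(\Delta)$.

For the converse, let $K\subset\R^2$ be the set of pairs $(\E\Delta,\E\Delta^2)$ obtained from measurable choices of a warp at each $x$. On an atomless probability space, the integral of a bounded measurable correspondence with nonempty compact values in $\R^2$ is compact and convex~\cite{Aumann}. So $K$ is compact and convex. The function $\mu(\tau)=\min\{k:(\tau,k)\in K\}$, with $\min\emptyset=+\infty$, is then convex and lower semicontinuous. It equals its biconjugate:
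\[
\mu(\tau)=\sup_t\Bigl\{2t\tau+\min_{(\tau',k)\in K}(k-2t\tau')\Bigr\}=\sup_t\{2t\tau-t^2+M_t\}.
\]
If \eqref{eq:set} holds, then $\mu(\tau)\le\tau^2+\sigma^2$. Some compatible distribution thus has mean effect $\tau$ and variance at most $\sigma^2$. \qed

\subsection{Proofs of Lemma~\ref{lem:dual} and Theorem~\ref{thm:clt}}\label{app:clt}

If a configuration $\pi$ on $[0,1]^3$ has observed law $p$, then for any pair $f$,
\begin{equation}\label{eq:gap}
\int c(y_1-y_0)\,d\pi=pf+\int S_f\,d\pi .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
We have $m(p,\kappa)=\min_\pi\sup_f\{pf+\int S_f\,d\pi\}$, where $\pi$ ranges over all laws on $[0,1]^2\times\{a_-,a_+\}$. This set is convex and weakly compact, and the objective is continuous and affine in each argument. The minimax theorem~\cite{Sion} gives $m(p,\kappa)=\sup_f\{pf+\min S_f\}$. Adding a constant to both $f_0$ and $f_1$ does not change this expression, so $m(p,\kappa)$ is the supremum of $pf$ over feasible pairs.

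Replace $f_1(y_1)$ by
\[
\min_{y_0,\ a\in\{a_-,a_+\}}\frac{c(y_1-y_0)-(1-a)f_0(y_0)}{a},
\]
and then replace $f_0$ in the same way. This preserves feasibility and does not lower $pf$. Each new function is a minimum of functions whose first two derivatives are bounded by $C$. This gives the Lipschitz and concavity properties.

Let $\xi_\pm=(1-a_\pm)f_0(0)+a_\pm f_1(0)$. Feasibility gives $\xi_\pm\le c(0)$. If $pf\ge m(p,\kappa)-1$, the Lipschitz bound shows that a convex combination of $\xi_-$ and $\xi_+$, with weights at least $\eta$, exceeds $-C$. So $|\xi_\pm|\le C$. As $a_+-a_-\ge2\eta$, we get $|f_z(0)|\le C$. The Arzel\`a--Ascoli theorem now gives a regular maximizer.
\end{proof}

The next lemma is the main step toward Theorem~\ref{thm:clt}.

\begin{lemma}\label{lem:quad}
Let $(p',\kappa')$ be $\eta$-interior, with regular maximizer $f$. There is a number $\beta$ with the following property. If $(p,\kappa)$ is $\eta$-interior and $p$ has a density at least $\eta$, then
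\[
m(p,\kappa)\le pf-\beta(\kappa-\kappa')+C\epsilon^2,\qquad\epsilon=\|p-p'\|_K+|\kappa-\kappa'| .
\]
\end{lemma}

\begin{proof}
Let $\pi'$ be optimal at $(p',\kappa')$. By \eqref{eq:gap}, $S_f=0$ on its support. Put
\[
\beta=\int a(1-a)\{f_1(y_1)-f_0(y_0)\}\,d\pi' .
\]
We deform $\pi'$ into a configuration for $(p,\kappa)$ and bound its slack.

\emph{Step 1: Reweighting.} The law $\pi'$ is a mixture of two types, $-$ and $+$, according to the value of $a$. Each has weight at least $\eta$. Draw a type $T$ with the new weights that make $A=a_T(\kappa)$ have mean $p(Z=1)$. These differ from the old weights by at most $C\epsilon$. Draw $(V_0,V_1)$ from $\pi'$ given $T$, and put $A'=a_T(\kappa')$. Then $S_f(V_0,V_1,A')=0$.

The observed law of $(V_0,V_1,A)$ has the same treatment probability as $p$, and is within $C\epsilon$ of $p'$ in total variation. Let $\tilde F_z$ and $F_z$ be the distribution functions in arm $z$ under this law and under $p$. Then $\|\tilde F_z-F_z\|_\infty\le C\epsilon$.

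\emph{Step 2: Moving the outcomes.} Move $V_z$ to $Y_z$ using the kernel of the quantile coupling of $\tilde F_z$ with $F_z$, with independent randomization. The configuration $(Y_0,Y_1,A)$ has observed law $p$. Let $J_z$ be the closed interval between $V_z$ and $Y_z$. We claim that
\begin{equation}\label{eq:move}
|Y_z-V_z|\le C\epsilon\ \text{ almost surely},\qquad P(y\in J_z)\le C\epsilon\ \text{ for every }y .
\end{equation}
Since $F_z$ is continuous, any $y$ between the two $u$-quantiles satisfies $|F_z(y)-u|\le C\epsilon$. With the density bound, this proves \eqref{eq:move} under the quantile coupling. As $\eta\le A\le1-\eta$, the law of $(V_z,Y_z)$ is at most $1/\eta$ times that coupling, and the claim follows.

\emph{Step 3: Bounding the slack.} By \eqref{eq:gap},
\[
m(p,\kappa)-pf\le\E\,S_f(Y_0,Y_1,A')-\E\bigl[(A-A')\{f_1(Y_1)-f_0(Y_0)\}\bigr].
\]
We have $A-A'=A'(1-A')(\kappa-\kappa')+O(\epsilon^2)$, and $f$ is bounded and Lipschitz. So the last expectation is $\beta(\kappa-\kappa')+O(\epsilon^2)$. The mixed difference of $S_f$ in $(y_0,y_1)$ involves only $c$, so
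\[
S_f(Y_0,Y_1,A')\le S_f(V_0,Y_1,A')+S_f(Y_0,V_1,A')+C\epsilon^2 .
\]
We bound the first term on the right; the second is handled identically.

The function $k(y)=S_f(V_0,y,A')$ is nonnegative and vanishes at $V_1$. Let $\nu$ be the variation measure of $f_1'$, plus $C$ times Lebesgue measure, plus atoms of size $C$ at $0$ and $1$. This measure is nonrandom, has total mass at most $C$ by regularity, and dominates the variation of $k'$. If $0<V_1<1$, then $k'(V_1-)\le0\le k'(V_1+)$, so $|k'|\le\nu(J_1)$ almost everywhere on $J_1$. If $V_1\in\{0,1\}$, the same bound follows from the atoms. Hence, by \eqref{eq:move},
\[
\E\,k(Y_1)\le C\epsilon\,\E\,\nu(J_1)=C\epsilon\int P(y\in J_1)\,d\nu(y)\le C\epsilon^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $x$ and drop it from the notation. We use Lemma~\ref{lem:quad} with $\eta/2$ in place of $\eta$. First take $(p',\kappa')=(p,\kappa^*)$, with a regular maximizer $f^*$. Since $\kappa^*$ is an interior minimizer, $\beta=0$. Thus, for all $\eta/2$-interior $(p,\kappa)$,
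\begin{equation}\label{eq:kappa}
0\le m(p,\kappa)-m_c(p)\le C|\kappa-\kappa^*|^2 .
\end{equation}

For uniqueness, let $\tilde f$ be another maximizer at $(p,\kappa^*)$, and put $g=\tilde f-f^*$, so that $pg=0$. For small $t>0$, let $p_t$ have density $1+tg_z(y)$ with respect to $p$. Then
\[
p_t\tilde f\le m(p_t,\kappa^*)\le p_tf^*+Ct^2 .
\]
So $t\,pg^2\le Ct^2$ for all small $t$, and $g=0$.

Next we bound the bias. If $\epsilon\le\eta/2$, both $(\hat p,\hat\kappa)$ and $(p,\hat\kappa)$ are $\eta/2$-interior. Feasibility of $\hat f$ and Lemma~\ref{lem:quad} give $0\le m(p,\hat\kappa)-p\hat f\le C\epsilon^2$. With \eqref{eq:kappa},
\begin{equation}\label{eq:bias}
|p\hat f-m_c(p)|\le C\epsilon^2 .
\end{equation}
If $\epsilon>\eta/2$, this holds because $\hat f$ is bounded.

Along any sequence with $\epsilon\to0$, the pairs $\hat f$ are uniformly bounded and Lipschitz. Each limit point is feasible for $\kappa^*$, and is a maximizer by \eqref{eq:bias}. So $\hat f\to f^*$ uniformly. Under Assumption~\ref{as:rate}, $\epsilon(X)\to0$ in probability jointly in the training data and an independent $X$. Passing to almost surely convergent subsequences and using bounded convergence, we find that the score $\hat f_Z(Y;X)$ converges to $f_Z^*(Y;X)$ in $L^2(P)$, in probability.

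Now condition on the training data for one fold. The average of $\hat f-f^*$ over that fold has mean $O(\int\epsilon^2\,dP_X)=o_P(n^{-1/2})$ and variance $o_P(1/n)$. Summing over the folds gives the expansion. The central limit theorem gives the limit law. Boundedness and $L^2$ convergence of the scores give $\hat v\to v$.
\end{proof}

\begin{lemma}\label{lem:offset}
Let $(p,\kappa^*)$ satisfy Assumption~\ref{as:reg}, and suppose that $m(p,\kappa)-m_c(p)\ge\eta|\kappa-\kappa^*|^2$ for all $\kappa$. Let the densities of $\hat p$ and $p$ differ by at most $\zeta>0$. Let $\hat\kappa$ minimize $m(\hat p,\cdot)$ over the $\eta/2$-interior offsets, with $\hat\kappa=0$ if there are none. Then $|\hat\kappa-\kappa^*|\le C\zeta$.
\end{lemma}

\begin{proof}
The distance $d=|\hat\kappa-\kappa^*|$ is bounded, so we may assume that $\zeta$ is small and $d>0$. Then $\kappa^*$ is among the candidate offsets, and $(p,\hat\kappa)$ is $\eta/4$-interior. Let $f$ be a regular maximizer at $(p,\hat\kappa)$, and put $D=(p-\hat p)(f-f^*)$. By Lemma~\ref{lem:quad},
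\[
\hat pf\le m(\hat p,\hat\kappa)\le m(\hat p,\kappa^*)\le\hat pf^*+C\zeta^2 .
\]
Hence $\eta d^2\le p(f-f^*)\le D+C\zeta^2$.

Let $\tilde p=p+\lambda d(p-\hat p)/\zeta$. For a small constant $\lambda>0$, this law has density at least $\eta/2$, and $(\tilde p,\hat\kappa)$ is $\eta/8$-interior. Lemma~\ref{lem:quad}, with $\beta=0$, gives $\tilde pf\le m(\tilde p,\hat\kappa)\le\tilde pf^*+Cd^2$. Since $p(f-f^*)\ge0$, this yields $D\le Cd\zeta$. So $d^2\le C(d\zeta+\zeta^2)$, which proves the claim.
\end{proof}

\subsection{Design sensitivity proofs}\label{app:design}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
An empirical distribution function has uniform error above $\epsilon$ with probability at most $2\exp(-2n\epsilon^2)$~\cite{Massart}. For each $z$, apply this to the variable equal to $Y$ when $Z=z$ and to $+\infty$ otherwise. This gives the level. The claim for compatible $Q$ is immediate.

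Since $\|p_n-Q\|_K\to0$ under $Q$, it remains to show that $Q$ is compatible whenever it is a $\|\cdot\|_K$-limit of observed laws of null configurations $\pi_k$. By \eqref{eq:gamma} and $0<Q(Z=1)<1$, the treatment probabilities under $\pi_k$ are eventually bounded away from $0$ and $1$. So the offsets are bounded and the $\pi_k$ are tight. Tight effects with bounded variance have bounded second moments, and are thus uniformly integrable. A subsequential limit therefore has observed law $Q$, satisfies \eqref{eq:gamma}, and has $\tau\le0$ and $\var(\Delta)\le\sigma^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
(a) Fix $\xi\in(0,\tau_0)$. We use $\bP(y+k)/\bP(y)=\exp(-ky+O(1))$ for fixed $k$ as $y\to\infty$.

Suppose $Q$ is compatible with the null, with treatment odds in $[\omega,\Gamma\omega]$. Chebyshev's inequality gives $P(\Delta>\xi)\le\sigma^2/\xi^2$. On the event $\Delta\le\xi$, $Y(1)>y$ implies $Y(0)>y-\xi$, and $Y(0)<-y$ implies $Y(1)<-y+\xi$. Therefore
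\begin{align*}
e\,\bP(y-\tau_0)-\sigma^2/\xi^2&\le\Gamma\omega\,(1-e)\,\bP(y-\xi),\\
(1-e)\,\bP(y)-\sigma^2/\xi^2&\le\omega^{-1}e\,\bP(y+\tau_0-\xi).
\end{align*}
Choose $y$ with $\min\{e,1-e\}\bP(y)=2\sigma^2/\xi^2$, so that $y\sim2\sqrt{\log(1/\sigma)}$. Multiplying the two inequalities gives $\log\Gamma\ge2(\tau_0-\xi)y-O(1)$.

For the other direction, put $k=\tau_0+\xi$ and build a population from three blocks. In the central block, $Y(0)=v\in[-y,y]$ and $Y(1)=v-\xi$, with treated density $e\phi(v-k)$ and control density $(1-e)\phi(v)$. The upper block has treated mass $e\bP(y-k)$ and control mass $(1-e)\bP(y)$. Within it, $Z$, $Y(0)$ and $Y(1)$ are independent, $Y(0)$ is $N(0,1)$ conditioned to exceed $y$, and $Y(1)$ is $N(\tau_0,1)$ conditioned to exceed $y-\xi$. The lower block is built in the same way from the remaining tails.

This distribution is compatible with $Q$, and its log odds range over an interval of length $2ky+O(1)$. Only the outer blocks contribute to $\E(\Delta+\xi)^2$, which is $O(y^2\bP(y-k))$. We can make this at most $\sigma^2$ with $y\sim2\sqrt{\log(1/\sigma)}$. Then $\var(\Delta)\le\sigma^2$, and $\tau\le\sigma-\xi\le0$ for small $\sigma$. Letting $\xi\downarrow0$ in both bounds proves (a).

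(b) For $1/\Gamma<s<1$, let the kink of $h_s$ be at the point $(1-u',u)$. Then
\[
s=\frac{1+(\Gamma-1)u}{\Gamma}=\frac1{1+(\Gamma-1)u'},\qquad\frac{uu'}{(1-u)(1-u')}=\frac1\Gamma .
\]
From $\int_0^u\Phi^{-1}=-\phi(\Phi^{-1}(u))$ we obtain
\[
\int_0^1\Phi^{-1}(h_s(w))\,dw=-B(u),\qquad\int_0^1\Phi^{-1}(w)h_s'(w)\,dw=B(u').
\]
So $\E\,\delta_s(R)=\tau_0-(1-e)B(u)-eB(u')$, and Proposition~\ref{prop:floor} gives the formula.

Let $\gamma=\log\Gamma\to0$. The objective divided by $\gamma$ tends uniformly to $\phi(\Phi^{-1}(u))$, so any maximizer has $u\to1/2$. Then $(w-h_s(w))/\gamma\to\min\{w,1-w\}/2$, and
\[
\frac{\Phi^{-1}(w)-\Phi^{-1}(h_s(w))}{\gamma}\longrightarrow\frac{\min\{w,1-w\}}{2\phi(\Phi^{-1}(w))} .
\]
The left side is uniformly bounded, because the log odds of $w$ and $h_s(w)$ differ by at most $\gamma$ and $\Phi^{-1}$ is Lipschitz in the log odds. The density $1-e+eh_s'$ of $W$ tends uniformly to one. So the first two moments of $(\tau_0-\delta_s(R))/\gamma$ converge to those of $\bP(|N|)/(2\phi(N))$, which proves (b).

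(c) Let $z=\max_uB(u)$. The function $(\Gamma-1)\phi(\Phi^{-1}(u))-z\{1+(\Gamma-1)u\}$ is strictly concave with maximum zero. So $B$ has the unique maximizer $u=\bP(z)$, and
\[
\Gamma=\frac{\phi(z)+z\Phi(z)}{\phi(z)-z\bP(z)} .
\]
This is the estimating equation of~\cite{YNBDT} for Gaussian outcomes, whose lower bound is thus $\tau_0-z$. Equality $b(\Gamma)=z$ would require $u=u'=\bP(z)$, that is, $\Gamma=\{\Phi(z)/\bP(z)\}^2$. As $z\downarrow0$, the logarithms of these two expressions are $\sqrt{2\pi}\,z+o(z)$ and $8z/\sqrt{2\pi}+o(z)$. They differ for all small $z>0$, since $2\pi\ne8$.
\end{proof}

\end{document}
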